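\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{deef}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{The dimension of projective cycles in twisted $K$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

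\begin{document}

\begin{abstract}
The assembly mapping on the projective $K$-homology of Deeley and Goffeng is shown to be an isomorphism for every twist on a finite $CW$-complex, and the dimension of the cycles that are needed is determined up to a polylogarithmic error. Over a $d$-dimensional complex, every twisted $K$-homology class is assembled from a projective cycle of dimension at most $3d/2+O(\log^2 d)$. The factor $3/2$ is optimal: for each even $d\geq 4$ there is a closed oriented $d$-manifold whose twisted fundamental class needs dimension at least $3d/2-2$.
\end{abstract}
\maketitle

\section*{Introduction}

The Baum--Douglas model of $K$-homology \cite{BD} shows that, for the purposes of index theory, every elliptic operator may be traded for a Dirac operator. The Dirac operator lives on another manifold, and the clutching construction that produces this manifold doubles the dimension. Deeley and Goffeng \cite{DG} set up a model of the same kind for twisted $K$-homology, guided by the fractional index theorem of Mathai, Melrose and Singer \cite{MMS}. Their projective cycles for a principal $PU(\He)$-bundle $P\to X$ are closed spin$^c$ manifolds over $X$ that carry a twisted vector bundle of finite rank. Coupling the Dirac operator to that bundle gives an assembly mapping
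\[\mu:K_*^{proj}(P)\to K_*^{an}(P).\]
The main theorem of \cite{DG} states that $\mu$ is an isomorphism if $X$ is a finite $CW$-complex and the twist is torsion. General twists are left open there, and the proof does not tell how large the manifolds have to be.

In this paper we remove the torsion assumption (Theorem \ref{iso}) and then make the theorem quantitative. Let $D(d)$ be the least number such that, for every twist on every finite $CW$-complex of dimension at most $d$, each class is assembled from a projective cycle of dimension at most $D(d)$. Our main result is that, for $d\geq 4$,
\[3\left\lfloor \frac d2\right\rfloor-2\;\leq\; D(d)\;\leq\; \frac{3d}{2}+O(\log^2 d).\]
The upper bound is Theorem \ref{upper} and the lower bound is Theorem \ref{lower}. The lower bound comes from the example that motivated the model, the projective Dirac operator of an oriented manifold. Thus the factor $3/2$ is optimal already for twists of order two on closed manifolds.

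The qualitative statement has close relatives in the literature. Wang \cite{Wang} gave a geometric model for all twists on manifolds, Baum, Carey and Wang \cite{BCW} gave one on finite complexes using general twisted $K$-theory classes, and Liu \cite{Liu} compares the two. Khorami's universal coefficient theorem \cite{Kh} shows that twisted $K$-homology is a quotient of the untwisted $K$-homology of $P$, from which the surjectivity of $\mu$ can be deduced. A twisted Conner--Floyd theorem has also been announced by Baum, Joachim, Khorami and Schick. We derive Theorem \ref{iso} from the torsion case by a short descent argument. The main contribution is the dimension estimate, which to our knowledge is new for torsion twists as well.

Away from the prime $2$, the upper bound follows from a splitting in the metastable range. At $2$ the difficulty is that all constructions must be coherently equivariant for $PU(\He)$. Adams' computation of $ku_*ku$ \cite{Adams} gives what we need on the first two stages of a free resolution, at the cost of about $d/2$ dimensions. The obstruction coming from all later stages is then killed by a small power of the Bott element. For this step we borrow Carlson's modules \cite{Ca} from modular representation theory and use the calculus of ghost maps \cite{Ch}. The lower bound combines Adams operations with the index theorem. It uses a Chern character with a factorial denominator; a closely related construction appears in Rozhdestvenskii's work on the Steenrod problem \cite{Ro}. We do not determine the exact value of $D(d)$, and we give no bound for the dimension of the bordisms between equivalent cycles.

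Section \ref{prelim} recalls projective cycles and the homotopical description of twisted $K$-homology. Section \ref{general} treats the assembly mapping for general twists. The upper bound occupies Section \ref{small}. Section \ref{example} contains the lower bound and can be read directly after Subsection \ref{cycles}.

\section{Projective cycles and twisted $K$-homology}
\label{prelim}

\subsection{Projective cycles}
\label{cycles}

Let $G:=PU(\He)$, with $\He$ separable and infinite-dimensional. Thus $G\simeq \C P^\infty$ and $BG\simeq K(\Z,3)$. Throughout, $P\to X$ is a principal $G$-bundle over a finite $CW$-complex, with Dixmier--Douady class $\delta(P)\in H^3(X;\Z)$. Principal $PU(k)$-bundles are regarded as $G$-bundles by stabilization. For a space $W\to X$ we write $P_W$ for the pullback of $P$. The group $K^{an}_*(P)$ is the $K$-homology of the algebra of sections of the associated bundle of compact operators.

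A projective cycle $(M,E,\phi)$ consists of a principal $PU(k)$-bundle $M\to Y$ over a closed spin$^c$ manifold, a projective bundle $E$ on $M$, and a stable morphism $\phi:M\to P$. A projective bundle amounts to a bundle of modules, of finite rank, over the Azumaya bundle of $M$. A stable morphism amounts to a mapping $f:Y\to X$ and an isomorphism between $P_Y$ and the stabilization of $M$. We call $\dim Y$ the \emph{dimension} of the cycle. The group $K_*^{proj}(P)$ is formed by the cycles modulo direct sum, bordism and vector bundle modification, and $\mu(M,E,\phi):=\phi_*([Y]\cap[E])$. The mapping $\mu$ is natural for stable morphisms. We refer to \cite[Section 2]{DG} for the details.

By a theorem of Serre \cite{Gr}, every torsion twist on a finite complex is the stabilization of a $PU(k)$-bundle. The main theorem of \cite{DG} may therefore be stated as follows.

\begin{thm}[Deeley--Goffeng]
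\label{torsion}
If $\delta(P)$ is torsion, then $\mu$ is an isomorphism.
\end{thm}

\begin{deef}
For $n\geq 0$, let $F_n(P)\subseteq K_n^{an}(P)$ be the set of classes assembled from $n$-dimensional projective cycles.
\end{deef}

\begin{lem}
\label{carry}
The set $F_n(P)$ is a subgroup of $F_{n+2}(P)$. If $Y\to X$ is a closed spin$^c$ $n$-manifold and $\delta(P_Y)$ is torsion, then $F_n(P)$ contains the image of $K_n^{an}(P_Y)$.
\end{lem}

\begin{proof}
For the first statement use disjoint unions, opposite spin$^c$ structures and modification by the trivial plane bundle. For the second, write $P_Y$ as the stabilization of a $PU(k)$-bundle $M$. By Poincar\'e duality \cite{EEK}, each class in $K_n^{an}(P_Y)$ has the form $[Y]\cap([E_1]-[E_2])$ for projective bundles $E_1,E_2$ on $M$.
\end{proof}

\subsection{The homotopical description}

By a $G$-spectrum we mean a local system of spectra on $BG$, or equivalently a module over $\Sigma^\infty_+G$. All constructions with spectra are derived. A spectrum is \emph{$n$-connective} if its homotopy vanishes in degrees $<n$, and \emph{$n$-truncated} if its homotopy vanishes in degrees $>n$. A $G$-spectrum $Z$ defines a homology theory on spaces $W\to X$ by
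\[Z_n(W):=\pi_n\big((P_W)_+\wedge_G Z\big).\]
This theory has compact supports: $Z_n(W)$ is the colimit of the groups of the finite complexes mapping to $W$. If $Z$ is $c$-connective, then $Z_n(W)=0$ for $n<c$.

The inclusion of the line bundles gives maps of commutative ring spectra $\Sigma^\infty_+G\to ku\to K$, where $K$ is complex $K$-theory and $ku$ is its connective cover. Let $ku^\tau$ and $K^\tau$ be the resulting $G$-spectra, and let $u$ be the Bott element. On finite complexes there is a natural isomorphism
\[K_*^{an}(P_W)\cong K^\tau_*(W)=ku^\tau_*(W)[u^{-1}].\]
See \cite[Section 3]{Pe}, and \cite{AGG,HS} for the identification of the action; the sign convention is absorbed in the choice of the equivalence $G\simeq \C P^\infty$. We identify the two sides, with multiplication by $u$ as the periodicity.

The cofibre of $ku\to K$ is $(-2)$-truncated. Hence
\begin{equation}
\label{connective}
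ku^\tau_j(X)\to K^\tau_j(X)\quad\text{is onto for } j\geq \dim X-1.
\end{equation}
The map $\Sigma^\infty_+G\to ku$ is a rational equivalence, since both rational homotopy rings are polynomial on the Bott class. So there is a natural isomorphism
\begin{equation}
\label{rational}
ku^\tau_n(W)\otimes\Q\cong H_n(P_W;\Q).
\end{equation}

\begin{lem}
\label{tautological}
Let $S$ be a $G$-space and let $h$ be the sphere spectrum or $MSpin^c$. Each element of $(h\wedge S_+)_n(X)$ comes from $(h\wedge S_+)_n(Y)$ for some closed spin$^c$ $n$-manifold $Y\to X$. If $S=G$, then $P_Y$ can be taken to be trivial.
\end{lem}

\begin{proof}
The group is the framed or spin$^c$ bordism group of $P\times_GS$. A representative $Y\to P\times_G S$ is a mapping $Y\to X$ together with a section of $P_Y\times_GS$. This section represents a preimage.
\end{proof}

\section{The assembly mapping for general twists}
\label{general}

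\begin{thm}
\label{iso}
For every principal $PU(\He)$-bundle $P$ over a finite $CW$-complex, $\mu:K_*^{proj}(P)\to K_*^{an}(P)$ is an isomorphism.
\end{thm}

The proof descends from a space on which the twist vanishes rationally. Let $\pi:X'\to X$ be the pullback of the path fibration along the mapping $X\to K(\Q,3)$ given by $\delta(P)$. Its fibre is $L:=K(\Q,2)$. Let $p_1,p_2:X''\to X'$ be the projections of $X'':=X'\times_XX'$.

\begin{lem}
\label{descent}
For every $n$ the sequence
\[ku^\tau_n(X'')\xrightarrow{p_{1*}-p_{2*}}ku^\tau_n(X')\xrightarrow{\;\pi_*\;}ku^\tau_n(X)\to 0\]
is exact. The same holds for $K^\tau$.
\end{lem}

\begin{proof}
Both $\pi$ and $p_2$ have fibre $L$, and the reduced suspension spectrum of $L$ is rational. The relative $ku^\tau$-groups of $\pi$ and $p_2$ are thus the homotopy groups of colimits of rational spectra, so they are $\Q$-vector spaces.

The class $\delta(P)$ vanishes on $P$. Hence $P_{X'}\simeq P\times L$ and $P_{X''}\simeq P\times L\times L$, compatibly with the projections. By \eqref{rational}, the cokernels of $\pi_*$ and $p_{2*}$ are torsion groups. They embed in the relative groups, so they vanish. The kernels of $\pi_*$ and $p_{2*}$ are then isomorphic to relative groups, and are $\Q$-vector spaces. By \eqref{rational} again, $p_{1*}:\ker p_{2*}\to\ker\pi_*$ is the projection
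\[H_*(P;\Q)\otimes\tilde H_*(L;\Q)\otimes H_*(L;\Q)\to H_*(P;\Q)\otimes\tilde H_*(L;\Q),\]
which is onto. This proves exactness. For $K^\tau$, invert $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
If $W\to X'$ is a finite complex, then $\delta(P_W)$ is torsion. Theorem \ref{torsion} gives a mapping
\[K^\tau_*(W)\xrightarrow{\mu^{-1}}K_*^{proj}(P_W)\to K_*^{proj}(P),\]
which depends only on $W\to X$ and is natural in $W$. By compact supports, these mappings define $\beta':K_*^\tau(X')\to K_*^{proj}(P)$ with $\mu\beta'=\pi_*$. A finite complex over $X''$ has two mappings to $X'$, which cover the same mapping to $X$. Hence $\beta'p_{1*}=\beta'p_{2*}$. By Lemma \ref{descent}, $\beta'$ induces a right inverse $\beta:K_*^{an}(P)\to K_*^{proj}(P)$ of $\mu$.

If $Y\to X$ underlies a projective cycle, then $\delta(P_Y)$ is torsion and $Y\to X$ lifts to $X'$. The class of the cycle comes from $K_*^{proj}(P_Y)$, so it lies in the image of $\beta'$. Thus $\beta$ is onto, and is inverse to $\mu$.
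\end{proof}

\section{Projective cycles of small dimension}
\label{small}

\begin{thm}
\label{upper}
There is an absolute constant $C$ with the following property. If $d\geq 2$ and $P$ is a principal $PU(\He)$-bundle over a finite $CW$-complex of dimension at most $d$, then every class in $K_0^{an}(P)$ or $K_1^{an}(P)$ is assembled from a projective cycle of dimension at most
\[\frac{3d}{2}+C\log^2d.\]
\end{thm}

Since $F_n(P)$ is a group, it suffices to represent a $2$-power multiple and an odd multiple of the class. The first is done in Subsection \ref{odd}. The second takes up the rest of the section.

\subsection{Away from the prime two}
\label{odd}

\begin{prop}
\label{away}
Let $x\in ku_j^\tau(X)$ and let $m\geq 1$ satisfy $4m\geq j$. Then the image of $2^\nu x$ in $K_j^{an}(P)$ lies in $F_{j+2m}(P)$ for some $\nu$.
\end{prop}

\begin{proof}
By Lemma \ref{descent} and compact supports, $x$ comes from a finite complex on which the twist is torsion. We may therefore assume that $\delta(P)$ is torsion.

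For a $2m$-connective spectrum $Z$, the counit factors naturally through the second stage of the Goodwillie tower,
\[\Sigma^\infty\Omega^\infty Z\to T_2Z\to Z.\]
The first map has $6m$-connective fibre \cite{AK}. The spectrum $T_2Z$ is naturally the pullback of $Z\to (Z\wedge Z)^{t\Sigma_2}\leftarrow (Z\wedge Z)^{h\Sigma_2}$, see \cite{Ku}. If $2$ is invertible on $Z$, the Tate spectrum vanishes and $T_2Z\to Z$ has a natural section.

Take $Z=\Sigma^{2m}ku^\tau[1/2]$. The section is $G$-equivariant by naturality. Since $j+2m\leq 6m$, the mapping
\[(\Sigma^\infty_+\Omega^\infty Z)_{j+2m}(X)\to Z_{j+2m}(X)=ku_j^\tau(X)[1/2]\]
is onto. By Lemma \ref{tautological}, $x$ comes from $ku^\tau_j(Y)[1/2]$ for a closed spin$^c$ manifold $Y\to X$ of dimension $j+2m$. Now apply Lemma \ref{carry}.
\end{proof}

\subsection{Ghosts}

Let $\one$ be the $2$-completion of $ku$, so that $\pi_*\one=\Z_2[u]$, and put $R:=\one\wedge G_+$. An $R$-module is a $\one$-module with a $G$-action. We write $\otimes$ for the smash product over $\one$ with the diagonal action; its unit is $\one$ with the trivial action. Modules and maps are over $R$ unless stated otherwise. For a map $g:Z\to T$ we regard $u^cg$ as a map $Z\to\Sigma^{-2c}T$.

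A \emph{ghost} is a map that is zero on homotopy groups. Let $\Gh^s$ denote the ideal of composites of $s$ ghosts. For a module $Z=Z^{(0)}$, choose cofibre sequences
\[A^{(s)}\to Z^{(s)}\to Z^{(s+1)}\]
in which $A^{(s)}$ is free and the first map is onto on homotopy groups. If $Z$ is connective, we take all these modules connective. The module $\pi_*\Sigma^{-s}Z^{(s)}$ is an $s$-th syzygy of $\pi_*Z$. So a map $Z^{(s)}\to T$ defines a class in $\Ext^s_{\pi_*R}(\pi_*Z,\pi_*\Sigma^{-s}T)$. We say that this class, which may be zero, \emph{detects} the composite $Z\to T$.

Define $J$ and $\partial$ by the cofibre sequence $R\to\one\xrightarrow{\partial}J$, and put $\partial^s:=\partial^{\otimes s}:\one\to J^{\otimes s}$. As a $\one$-module, $J$ is free on generators of odd positive degree, and $\partial$ is null as a map of $\one$-modules. We may take $\one^{(s)}=J^{\otimes s}$. The following facts are standard, compare \cite{Ch}.

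\begin{lem}
\label{ghost}
\begin{enumerate}
\item A map $Z\to T$ lies in $\Gh^s$ if and only if it factors through $Z\to Z^{(s)}$. If it is detected by zero in $\Ext^s$, then it lies in $\Gh^{s+1}$.
\item Let $T'\to T\to T''$ be a cofibre sequence that is short exact on homotopy groups. Composition with $T''\to\Sigma T'$ acts on detecting classes, up to sign, by the connecting homomorphism of $\Ext$.
\item If $Z_s$ is the fibre of $\partial^s\otimes Z$, then $\partial^s\otimes Z_s=0$. Every map in $\Gh^{3s}$ with source $Z$ factors through $\partial^s\otimes Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The maps $Z^{(s)}\to Z^{(s+1)}$ are ghosts. Any ghost out of $Z^{(s)}$ vanishes on $A^{(s)}$, so it factors through $Z^{(s+1)}$. If the class of $g:Z^{(s)}\to T$ is zero and $s\geq1$, then $g$ differs from a ghost by a map that factors through $\Sigma A^{(s-1)}$. Such a map vanishes on $Z$.

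(2) Lift $A^{(s)}\to Z^{(s)}\to T''$ to $T$ and pass to cofibres.

(3) The module $Z_s$ is an iterated extension of $s$ modules of the form $R\otimes V$. Such a module is induced from the underlying $\one$-module of $V$. By adjunction, $\partial\otimes R\otimes V=0$. Moreover $\pi_*(R\otimes V)$ has projective dimension at most $2$ over $\pi_*R$, because $\pi_*R$ is free over $\Z_2[u]$ and the latter has global dimension $2$. Hence all maps in $\Gh^3$ out of $R\otimes V$ vanish. In both vanishing statements the exponents add under extensions. So $\partial^s\otimes Z_s=0$, and a map in $\Gh^{3s}$ out of $Z$ vanishes on $Z_s$.
\end{proof}

\subsection{Numerical polynomials}

Put $\Ec:=\one\wedge ku^\tau$, with $G$ acting on the second factor. Let $\one^\tau$ be the $2$-completion of $ku^\tau$, so that $\one^\tau_*(X)=ku^\tau_*(X)\otimes\Z_2$. We have maps
\[R\to\Ec\xrightarrow{\;m\;}\one^\tau,\]
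where $m$ is the multiplication. Their composite $\epsilon$ is onto on homotopy groups. Our task is to lift classes along $\epsilon$ to $R_*(X)=ku_*(P)\otimes\Z_2$.

The map $R\to\Ec$ is a rational equivalence, and $\pi_*\Ec\otimes\Q=\Q_2[u,v]$, where $v$ is the Bott element of the second factor. We write the elements of degree $2r$ as $u^rf(t)$, where $t=v/u$ and $\deg f\leq r$. Then $m$ sets $t=1$. The ring $\pi_*R$ is free over $\Z_2[u]$ on the classes $\beta_i=u^i\binom ti$. Thus $\pi_{2r}R=u^r\mathsf R_r$, where
\[\mathsf R_r:=\{f\in\Q_2[t]:\ \deg f\leq r,\ f(\Z)\subseteq\Z_2\}.\]
We use the following theorem of Adams \cite[Part III, \S17]{Adams}; see also \cite[Section 3]{BOSS}. The torsion subgroup of $\pi_*\Ec$ is annihilated by $u$, and the quotient by it is $\bigoplus_r u^r\mathsf E_r$, where
\[\mathsf E_r:=\{f\in\Q_2[t]:\ \deg f\leq r,\ f(1+2\Z)\subseteq\Z_2,\ 2^rf\in\Z_2[t]\}.\]

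Let $v_2$ be the $2$-adic valuation. Recall that $v_2(i!)=i-\alpha(i)$, where $\alpha(i)\leq\log_2(i+1)$ is the sum of the binary digits of $i$. The factor $3/2$ comes from the next lemma.

\begin{lem}
\label{lift}
Let $n\leq 2r$ and $v_2((2b)!)\geq r$. If $y\in\Ec_n(X)$ maps to zero in $\Ec^{(2)}_n(X)$, then $u^bm(y)$ lies in the image of $\epsilon:R_{n+2b}(X)\to\one^\tau_{n+2b}(X)$.
\end{lem}

\begin{proof}
The class $y$ lifts to the fibre of $\Ec\to\Ec^{(2)}$, which is the cofibre of a map between two free modules. Keep only the generators of degree at most $2r$ in both modules. This gives a map of free modules $A_1\to A_0$ whose cofibre $A$ maps to that fibre with $(2r+1)$-connective cofibre. So $y$ is in the image of the resulting map $g:A\to\Ec$. It suffices to lift $u^bmg$ along $\epsilon$.

Let
\[\theta(t):=t(t-2)\cdots(t-2b+2)=2^bb!\binom{t/2}{b}.\]
The values of $\theta$ at even integers are divisible by $2^r$, as $v_2(2^bb!)=v_2((2b)!)$. Hence $\theta\mathsf E_i\subseteq\mathsf R_{i+b}$ for $i\leq r$. There is thus a map $A_0\to\Sigma^{-2b}R$ that rationally equals $u^b\theta\cdot g$ on homotopy groups. It vanishes on $A_1$, because $\pi_*R$ is torsion-free. So it extends to a map $g':A\to\Sigma^{-2b}R$.

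The difference $\epsilon g'-\theta(1)u^bmg$ vanishes on $A_0$, because $\pi_*\one^\tau$ is torsion-free. It therefore factors through the free module $\Sigma A_1$, and hence lifts along $\epsilon$. Since $\theta(1)$ is odd, $u^bmg$ lifts as well.
\end{proof}

To apply the lemma we must annihilate the map $\Ec\to\Ec^{(2)}$ in a range of degrees. As a first step, we show that a small power of $u$ raises its ghost filtration.

\begin{lem}
\label{raise}
Let $n\geq0$ and $\lambda:=\lfloor\log_2(n+1)\rfloor+2$. If $T$ is $n$-truncated and $g:\Ec\to T$ lies in $\Gh^s$ with $s\geq2$, then $u^\lambda g\in\Gh^{s+1}$.
\end{lem}

\begin{proof}
By Lemma \ref{ghost}(1), it suffices to show that $u^\lambda$ annihilates each class of internal degree zero in $\Ext^s_{\pi_*R}(\pi_*\Ec,W)$, whenever $W$ vanishes above degree $n$. One factor $u$ disposes of the torsion of $\pi_*\Ec$. Since $s\geq2$, we can then divide by the free submodule $\pi_*R$. So we need the corresponding statement for $u^{\lambda-1}$ and
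\[N:=\bigoplus_r u^r\,\mathsf E_r/\mathsf R_r.\]
Let $N'\subseteq N$ be generated by the elements of degree at most $n$. Restriction from $N$ to $N'$ is an isomorphism on $\Ext$ of internal degree zero, for all targets that vanish above degree $n$. It is therefore enough to factor $u^{\lambda-1}:N'\to N$ through a module of projective dimension at most one.

Consider $\pi_*R\cdot\Z_2[u/2]=\bigoplus_ru^r\mathsf B_r$, where
\[\mathsf B_r:=\sum_{l=0}^r2^{-l}\mathsf R_{r-l}=\bigoplus_{i=0}^r2^{i-r}\Z_2\binom ti,\]
and its quotient
\[Q:=\bigoplus_ru^r\,\mathsf B_r/\mathsf R_r=\pi_*R\otimes_{\Z_2[u]}\big(\Z_2[u/2]/\Z_2[u]\big).\]
The module $Q$ has generators $w_l=(u/2)^l$ for $l\geq1$, subject to the linearly independent relations $2w_1$ and $2w_{l+1}-uw_l$. So its projective dimension is at most one. Both $N$ and $Q$ are submodules of $\Q_2[u,v]/\pi_*R$.

If $f=\sum_if_i\binom ti\in\mathsf E_r$, then $2^rf_i\in i!\,\Z_2$, since $2^rf\in\Z_2[t]$. Thus $v_2(f_i)\geq i-r-\alpha(i)$. It follows that $u^{\lambda-2}N'\subseteq Q$.

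For a map in the other direction, regard the elements of $\mathsf B_r/\mathsf R_r$ as functions $\N\to\Q_2/\Z_2$. They are determined by these functions, and $\pi_*R$ acts by pointwise multiplication. The indicator function of the even integers is
\[e(t)=1-\sum_{i\geq1}(-2)^{i-1}\binom ti.\]
If $f\in2^{-l}\mathsf R_{r-l}$, then $2^{i-1}\binom tif$ lies in $\mathsf B_{r+1}$ for $i\leq l$ and is integer-valued for $i>l$. So the function $ef$ is represented by an element of $\mathsf B_{r+1}$ that is integer-valued at odd integers. As $\mathsf B_{r+1}\subseteq2^{-r-1}\Z_2[t]$, this element lies in $\mathsf E_{r+1}$. Hence $u^rf\mapsto u^{r+1}ef$ defines a $\pi_*R$-linear mapping $Q\to N$. On $Q\cap N$ it is multiplication by $u$, because the functions in $N$ vanish at odd integers. Its composite with $u^{\lambda-2}:N'\to Q$ is $u^{\lambda-1}$, as required.
\end{proof}

\subsection{A Koszul module}

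Iterating Lemma \ref{raise} until the filtration exceeds the range would cost too many dimensions. We shall instead show that, up to a controlled power of $u$, a composite of logarithmically many ghosts is divisible by a larger power of $u$. This uses the cohomology of $BG=K(\Z,3)$.

By Serre's computation, $H^*(BG;\F_2)=\F_2[x_1,x_2,\ldots]$, where $x_i$ has degree $2^i+1$ and $x_{i+1}=Sq^{2^i}x_i$. The Hopf algebra
\[\Lambda:=H_*(G;\F_2)=\pi_*R/(2,u)\]
is an exterior algebra on $\beta_1,\beta_2,\beta_4,\ldots$. Hence $\Ext_\Lambda^*(\F_2,\F_2)=\F_2[h_1,h_2,\ldots]$, with $h_i\in\Ext^1$ dual to $\beta_{2^{i-1}}$.

If $W$ is a $\one$-module with trivial action, maps $\one\to\Sigma^eW$ are classes in $W^e(BG)$, and the ghost filtration is the bar filtration. For $W=H\F_2$, the bar spectral sequence is multiplicative and collapses, and $h_i$ detects $x_i$. So a form of degree $s$ in the $x_i$ is detected in $\Ext^s$ by the same form in the $h_i$, and by no other class. We also note a parity property. If $\pi_*W$ is even, then a class of even degree in $\Gh^{2s-1}$ lies in $\Gh^{2s}$, since $\pi_*J^{\otimes(2s-1)}$ is odd.

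\begin{lem}
\label{classes}
Let $a=2^p$ with $p\geq1$. There are classes $\chi_1,\chi_2,\ldots\in\one^*(BG)$ of even degree with the following properties.
\begin{enumerate}
\item For $i\leq p$, we have $u^{2^i+1}\chi_i=0$, the reduction of $\chi_i$ to $H^*(BG;\F_2)$ is $x_i^2$, and $\chi_i\in\Gh^2$.
\item For $i>p$, we have $u\chi_i=0$, the reduction of $\chi_i$ is $x_i^6+x_{i-1}^4x_{i+1}^2$, and the image of $\chi_i$ in $(\one/u^a)^*(BG)$ lies in $\Gh^6$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the fibration $K(\Z,3)\to BU\langle6\rangle\to BSU$. The first $k$-invariant of $BSU$ reduces to $Sq^3$, so the generator of $H^6(BU\langle6\rangle;\F_2)$ restricts to $Sq^3x_1=x_1^2$. Since $x_{i+1}^2=Sq^{2^{i+1}}(x_i^2)$, every $x_i^2$ extends to $BU\langle6\rangle$. This space has torsion-free cohomology, concentrated in even degrees \cite{AHS}. So the extension lifts to $\one$-cohomology. Let $\chi_i$ be the restriction of a lift.

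The class $\chi_i$ vanishes on a point, so it is a ghost, and it lies in $\Gh^2$ by parity. The class $u^{2^i+1}\chi_i$ belongs to $\tilde{\one}{}^0(BG)=\tilde K^0(BG;\Z_2)$. This group is zero, because the reduced mod $2$ $K$-theory of $K(\Z,3)$ vanishes by the theorem of Anderson and Hodgkin \cite{AH}.

(2) Let $\delta_2:H\F_2\to\Sigma H\Z_2$ and $\delta_u:H\Z_2\to\Sigma^3\one$ be the Bockstein maps for $2$ and $u$. Put
\[\chi_i:=\delta_u\delta_2(x_{i+1}x_{i+2}).\]
Then $u\chi_i=0$, and $\chi_i$ reduces to $Q_1Q_0(x_{i+1}x_{i+2})$, where $Q_0=Sq^1$ and $Q_1=Sq^1Sq^2+Sq^2Sq^1$. For $j\geq1$ we have $Q_0x_{j+1}=x_j^2$. Also $Sq^2x_{j+2}=0$, as there is no nonzero primitive class in its degree. Hence $Q_1x_{j+2}=x_j^4$, and
\[Q_1Q_0(x_{i+1}x_{i+2})=Q_1(x_i^2x_{i+2}+x_{i+1}^3)=x_i^6+x_{i-1}^4x_{i+1}^2.\]

By Lemma \ref{ghost}(2), $\chi_i$ is detected in $\Ext^4_{\pi_*R}(\Z_2[u],\Z_2[u])$ by $\delta_u\delta_2(h_{i+1}h_{i+2})$, where the Bocksteins are now the algebraic ones. The standard generator $\xi\in\one^2(G)$ has coproduct $\xi\otimes1+1\otimes\xi+u\,\xi\otimes\xi$. So $\xi^{2^j}$ is primitive modulo $(2,u^{2^j})$, and it defines a lift of $h_{j+1}$ to the coefficients $\F_2[u]/u^{2^j}$. As $2^i\geq a+1$, the product $h_{i+1}h_{i+2}$ lifts to the coefficients $\F_2[u]/u^{a+1}$. Then $\delta_2(h_{i+1}h_{i+2})$ lifts to the coefficients $\Z_2[u]/u^{a+1}$. The exact sequence
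\[0\to\Z_2[u]/u^a\xrightarrow{\;u\;}\Z_2[u]/u^{a+1}\to\Z_2\to0\]
shows that $\delta_u\delta_2(h_{i+1}h_{i+2})$ vanishes with coefficients in $\Z_2[u]/u^a$. Thus the image of $\chi_i$ in $(\one/u^a)^*(BG)$ lies in $\Gh^5$, and by parity in $\Gh^6$.
\end{proof}

\begin{prop}
\label{koszul}
Let $a=2^p$ with $1\leq p\leq k$, and put $l:=6k+1$. There is a map $\kappa:\Kc\to\one$ such that:
\begin{enumerate}
\item multiplication by $u^{2a+k}$ on $\one$ lifts along $\kappa$;
\item the map $\partial^l\otimes\Kc\otimes\one/u^a$ factors through a $2^{k+1}$-connective module.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Kc_i\to\one$ be the fibre of $\chi_i:\one\to\Sigma^{|\chi_i|}\one$, and put $\Kc:=\Kc_1\otimes\cdots\otimes\Kc_k$. A power of $u$ that annihilates $\chi_i$ lifts to $\Kc_i$. This gives (1), because $\sum_{i\leq p}(2^i+1)+k-p\leq2a+k$.

For (2) we extend scalars to the commutative $\one$-algebra $S:=\one/u^a=\tau_{<2a}\one$. For the rest of the proof, all modules are $S$-modules with a $G$-action and tensor products are over $S$. We keep the notation $J$, $\partial$, $\Kc_i$ and $\Kc$. Put
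\[(s_i,z_i):=\begin{cases}(2,\;h_i^2),&i\leq p,\\ (6,\;h_i^6+h_{i-1}^4h_{i+1}^2),&i>p.\end{cases}\]
By Lemma \ref{classes}, $\chi_i=\gamma_i\partial^{s_i}$ for a map $\gamma_i:J^{\otimes s_i}\to\Sigma^{|\chi_i|}S$. Let $I$ be the augmentation ideal of $\Lambda$. On homotopy groups modulo $(2,u)$, and up to shifts, $\gamma_i$ is a $\Lambda$-linear mapping $I^{\otimes s_i}\to\F_2$ that represents $z_i$. This mapping is nonzero, so $\gamma_i$ is split onto as a map of $S$-modules. Its fibre $L_i$ is therefore connective and free of finite type over $S$. The reduction $\bar L_i:=\pi_*L_i/(2,u)$ is the kernel of $I^{\otimes s_i}\to\F_2$, which is Carlson's module of the class $z_i$. Put $L:=L_1\otimes\cdots\otimes L_k$, with reduction $\bar L=\bar L_1\otimes\cdots\otimes\bar L_k$.

Let $\Lambda_k\subseteq\Lambda$ be the Hopf subalgebra spanned by the $\beta_i$ with $i<2^k$. We claim that $\bar L$ is free over $\Lambda_k$. Write $H^*(V):=\Ext^*_{\Lambda_k}(V,\F_2)$. The restrictions of $z_1,\ldots,z_k$ to $H^*(\F_2)=\F_2[h_1,\ldots,h_k]$ have only the origin as a common zero over $\overline\F_2$. So they form a regular sequence with finite-dimensional quotient. In the exact sequence
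\[0\to\bar L_i\otimes V\to I^{\otimes s_i}\otimes V\to V\to0,\]
the middle term is an $s_i$-th syzygy of $V$, and the surjection induces multiplication by $z_i$ on $H^*(V)$ in positive degrees. If this multiplication is injective in large degrees, then $H^*(\bar L_i\otimes V)$ agrees in large degrees with a shift of $H^*(V)/z_i$. By induction, $H^s(\bar L)=0$ for large $s$. So the minimal resolution of $\bar L$ is finite. Since $\Lambda_k$ is self-injective, $\bar L$ is free, as claimed.

Lift a minimal set of $\Lambda$-generators of $\bar L$ to $\pi_*L$. This defines a map $A\to L$ from a free $S\wedge G_+$-module, which is onto on homotopy groups. The algebras $\Lambda$ and $\Lambda_k$ agree below degree $2^{k+1}$. By the claim, $A\to L$ is an isomorphism on the reductions below that degree. As both modules are free over $S$, the cofibre $L'$ is $2^{k+1}$-connective. Every ghost out of $L$ factors through $L'$.

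Finally, the factorization $\chi_i=\gamma_i\partial^{s_i}$ gives a map $\Kc_i\to L_i$ with the same fibre as $\partial^{s_i}$. So the fibre of $\Kc\to L$ is an iterated extension of $k$ modules, of which the $i$-th has the fibre of $\partial^{s_i}$ as a tensor factor. By Lemma \ref{ghost}(3), the tensor product of $\partial^{6k}$ with the fibre of $\Kc\to L$ is null. Hence $\partial^{6k}\otimes\Kc$ factors through $L$. One further factor $\partial$ is a ghost, so $\partial^l\otimes\Kc$ factors through $L'$.
\end{proof}

\begin{lem}
\label{divide}
In the notation of Proposition \ref{koszul}, let $T$ be $n$-truncated with $n+2a+1<2^{k+1}$, and let $s\geq1$. If $g:\Kc\otimes\Ec\to T$ lies in $\Gh^{3l+s}$, then $g=u^ag'$ for a map $g':\Kc\otimes\Ec\to\Sigma^{2a}T$ in $\Gh^s$.
\end{lem}

\begin{proof}
Write $g=g_2g_1$, with $g_1:\Kc\otimes\Ec\to T_1$ in $\Gh^{3l}$ and $g_2$ in $\Gh^s$. Truncations of ghosts are ghosts, so we may assume that $T_1$ is $n$-truncated. By Lemma \ref{ghost}(3), $g_1$ factors through $\partial^l\otimes\Kc\otimes\Ec$. Since $\Ec$ is connective, Proposition \ref{koszul}(2) shows that the composite of $g_1$ with $T_1\to T_1/u^a$ factors through a $2^{k+1}$-connective module. But $T_1/u^a$ is $(n+2a+1)$-truncated, so this composite is null. Hence $g_1$ is divisible by $u^a$, and the lemma follows on composing with $g_2$.
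\end{proof}

\subsection{The upper bound}

Lemma \ref{raise} spends powers of $u$ to produce ghosts, and Lemma \ref{divide} spends ghosts to produce powers of $u$. For a suitable $a$ there is a net gain, and an argument of Nakayama type applies.

\begin{prop}
\label{kill}
For all large $n$ there is a number $c=O(\log^2n)$ with the following property. If $T$ is connective and $n$-truncated and $g:\Ec\to T$ lies in $\Gh^2$, then $u^cg=0$.
\end{prop}

\begin{proof}
Put $k:=\lceil\log_2(3n)\rceil$, $l:=6k+1$ and $\lambda:=\lfloor\log_2(3n+1)\rfloor+2$. Let $a$ be the least power of two that exceeds $k+9l\lambda$, and put
\[c:=2a+k+9l\lambda<3a.\]
Then $a$ and $c$ are $O(\log^2n)$. For large $n$ we have $a\leq2^k$ and $3n+6a+1<2^{k+1}$.

Suppose first only that $T$ is $3n$-truncated and that $g:\Ec\to T$ lies in $\Gh^2$. Applying Lemma \ref{raise} $9l$ times gives $u^{9l\lambda}g\in\Gh^{9l+2}$. Compose with $\kappa\otimes\Ec$ and apply Lemma \ref{divide} three times; the three targets are all $(3n+4a)$-truncated. We find that $u^{9l\lambda}g\circ(\kappa\otimes\Ec)$ is $u^{3a}$ times a map in $\Gh^2$. By Proposition \ref{koszul}(1), the same holds for $u^cg$. Since $c<3a$, we conclude that
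\[u^cg=u^{c+1}g_1\quad\text{for some } g_1:\Ec\to\Sigma^2T \text{ in }\Gh^2.\]

Now let $T$ be connective and $n$-truncated. The modules $\Sigma^{2i}T$ with $i\leq n$ are $3n$-truncated, so we can repeat this step $n$ times. It gives $u^cg=u^{c+n}g_n$ with $g_n:\Ec\to\Sigma^{2n}T$. The map $u^n:\Sigma^{2n}T\to T$ is null, since its source is $2n$-connective and its target is $n$-truncated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
A bound for $d$ is also a bound for all smaller dimensions, so we may assume that $d$ is large. By \eqref{connective}, the given class comes from some $x\in ku_j^\tau(X)$ with $j\in\{d-1,d\}$. The unit of $\one$ gives a map of $G$-spectra $ku^\tau\to\Ec$. The image $y\in\Ec_j(X)$ of $x$ satisfies $m(y)=x\otimes1$ in $ku_j^\tau(X)\otimes\Z_2$.

Apply Proposition \ref{kill} to the map $\Ec\to T:=\tau_{\leq2d}\Ec^{(2)}$. For some $c=O(\log^2d)$, the class $u^cy$ maps to zero in $T_{j+2c}(X)$. This group equals $\Ec^{(2)}_{j+2c}(X)$, because $j+2c\leq2d$. Let $r:=\lceil j/2\rceil+c$, and let $b$ be least with $v_2((2b)!)\geq r$. Then $2b=r+O(\log r)$, so that
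\[n:=j+2c+2b\leq\frac{3d}2+O(\log^2d).\]
By Lemma \ref{lift}, $u^{b+c}x\otimes1$ lies in the image of $ku_n(P)\otimes\Z_2$. As $\Z_2$ is faithfully flat over $\Z_{(2)}$, an odd multiple of $u^{b+c}x$ lies in the image of $ku_n(P)=(ku\wedge G_+)_n(X)$.

By the Anderson--Brown--Peterson splitting \cite{ABP}, in its spin$^c$ form \cite[Chapter XI]{St}, the map $MSpin^c\to ku$ has a section after localization at $2$. So a further odd multiple comes from $(MSpin^c\wedge G_+)_n(X)$. By Lemmas \ref{tautological} and \ref{carry}, an odd multiple of the given class lies in $F_n(P)$.

By Proposition \ref{away}, a $2$-power multiple of the class lies in $F_{n'}(P)$, where $n':=j+2\lceil j/4\rceil\leq3d/2+2$. Since $n\equiv n'$ modulo $2$, both multiples belong to the group $F_{\max(n,n')}(P)$. Hence so does the class itself.
\end{proof}

\section{Example: the projective Dirac operator}
\label{example}

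Let $X$ be a closed connected oriented Riemannian manifold of dimension $2r$. The complex Clifford bundle $\C l(X)$ is the Azumaya bundle of a principal $PU(2^r)$-bundle $Pr(X)$, whose Dixmier--Douady class is $W_3(X)$. The fundamental class $[X]\in K_0^{an}(Pr(X))$ is the class that corresponds to the projective Dirac operator of \cite{MMS}. All we use about it is that it restricts to a generator over an open ball.

\begin{thm}
\label{lower}
For every $r\geq2$ there is a closed connected oriented $2r$-manifold $X$ such that every projective cycle assembling to $[X]\in K_0^{an}(Pr(X))$ has dimension at least $3r-2$.
\end{thm}

The manifold is provided by the following lemma; compare \cite{Ro}. We write $\omega\in H^{2r}(X;\Q)$ for the class with $\int_X\omega=1$.

\begin{lem}
\label{manifold}
For $r\geq2$ there are a closed connected oriented $2r$-manifold $X$, a class $\zeta\in K^0(X)$ and an odd integer $\nu$ such that
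\[\ch(\zeta)=\frac{\nu}{(r-1)!}\,\omega.\]
\end{lem}

\begin{proof}
Let $B$ be the homotopy fibre of the mapping $BU\to\prod_{i=1}^{r-1}K(\Q,2i)$ given by the first $r-1$ Chern classes. It is connected. The fibre of $B\to BU$ has uniquely divisible reduced homology, so $H_*(BU,B;\Z)$ is a $\Q$-vector space.

Let $z\in H_{2r}(BU;\Z)$ take the value $1$ on $c_r$ and vanish on decomposable classes. A nonzero multiple of $z$ is spherical, and therefore comes from $B$. So the image of $z$ in $H_{2r}(BU,B;\Z)$ is torsion, hence zero, and $z$ lifts to $H_{2r}(B;\Z)$.

Every integral homology class has an odd multiple that is represented by a closed oriented manifold \cite[Section 15]{CF}. Let $X\to B$ represent an odd multiple of the lift. Taking connected sums, we may assume that $X$ is connected. Let $\zeta$ be classified by $X\to BU$. It has rank zero, its Chern classes $c_1,\ldots,c_{r-1}$ vanish rationally, and $\int_Xc_r(\zeta)$ is odd. Newton's formula gives $\ch(\zeta)=\pm c_r(\zeta)/(r-1)!$.
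\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $X$, $\zeta$ and $\nu$ be as in Lemma \ref{manifold}. Suppose that $[X]$ is assembled from a projective cycle with underlying mapping $f:Y\to X$. We may discard the odd-dimensional components of $Y$. Let $2r+2m$ be the largest dimension of a remaining component.

Let $Fr\to X$ be the oriented frame bundle. Call a $Spin(2r)$-equivariant vector bundle on $Fr$ or $f^*Fr$ \emph{even} or \emph{odd} according as $-1\in Spin(2r)$ acts by $1$ or by $-1$. Even bundles descend to the base. The action has finite stabilizers, so the equivariant Chern character takes values in the rational cohomology of the base. It is multiplicative, it is the usual Chern character on even bundles, and it satisfies $\ch_i(\psi^jV)=j^i\ch_i(V)$ for the Adams operations $\psi^j$.

Tensoring with the spin representation identifies odd bundles with bundles of left Clifford modules, and tensoring with its dual identifies them with bundles of right Clifford modules. The tensor product over the Clifford algebra then corresponds to the tensor product of odd bundles. Through its stable morphism, the cycle determines a bundle of left $f^*\C l(X)$-modules, and so an odd bundle $V$ on $f^*Fr$. Define
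\[q(t):=\sum_{i\geq0}t^i\int_Yf^*\omega\,\ch_i(V)\,\Td(Y)\in\Q[t],\]
where $\Td(Y)$ is the Todd class of the spin$^c$ structure. For dimension reasons, $\deg q\leq m$.

Let $w\in K_0(C(X,\C l(X)))$ be a Bott element supported in a ball. It is represented by a difference of odd bundles with Chern character $\pm\omega$, and $\langle w,[X]\rangle=\pm1$. We can compute this pairing on $Y$ by the Atiyah--Singer theorem, which gives
\[q(1)=\pm1.\]
In particular $m\geq0$.

For $j\geq1$, the virtual bundle $\psi^{2j}V$ is a polynomial of weight $2j$ in the exterior powers of $V$. So it is even, and descends to a class in $K^0(Y)$. The index of the Dirac operator of $Y$ with coefficients in $f^*\zeta\otimes\psi^{2j}V$ equals
\[h(j):=\frac{\nu}{(r-1)!}\,q(2j).\]
Thus $h$ is a polynomial of degree at most $m$ that is integer-valued at the positive integers. It is therefore an integral combination of the $\binom ji$ with $i\leq m$. Since
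\[v_2\binom{1/2}{i}=-i-v_2(i!)=-v_2((2i)!),\]
we get $v_2(h(1/2))\geq-v_2((2m)!)$. On the other hand, $h(1/2)=\pm\nu/(r-1)!$. Hence
\[v_2((r-1)!)\leq v_2((2m)!).\]
This fails if $r-1\geq2m+2$. So $2m\geq r-2$, and $\dim Y=2r+2m\geq3r-2$.
\end{proof}

\begin{remark}
In Wang's model \cite{Wang}, the class $[X]$ is represented by $X$ itself, in dimension $2r$. The geometric modification mapping of \cite[Section 4]{DG} turns that cycle into a projective cycle of dimension $4r$. By Theorems \ref{upper} and \ref{lower}, dimension $3r+O(\log^2r)$ always suffices, and no construction can achieve less than $3r-2$ for all $X$.
\end{remark}

\end{document}
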